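\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in,headings]{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pps}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nv}{\nabla_{\mathbb V}}
\newcommand{\nh}{\nabla_{\mathbb H}}
\newcommand{\nhm}{\nabla_{\mathbb H}^{\Omega}}
\newcommand{\XO}{X^{\Omega}}
\newcommand{\MO}{\mathcal M^{\Omega}}

\title[Tensor tomography for magnetic flows]{A short proof of tensor tomography for magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D40, 53C65}
\keywords{Magnetic geodesics, Pestov identity, Tensor tomography}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Beaufort's tensor tomography theorem for magnetic flows on closed manifolds. It takes place on the unit tangent bundle and rests on one inequality, obtained by sharing the Lorentz force equally between the raising and lowering parts of the geodesic vector field.

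The same inequality, combined with a complex Fourier multiplier, removes the degree-dependent term from Beaufort's curvature bound. Negative magnetic curvature alone therefore implies solenoidal injectivity in every degree and every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$, and $\Omega$ is a $2$-form on $M$, not necessarily closed. We identify $\Omega$ with a skew-symmetric endomorphism by $\Omega(y,z)=\langle\Omega y,z\rangle$. The unit speed solutions of $\nabla_{\gamma'}\gamma'=\Omega\gamma'$ define the \emph{magnetic flow} on the unit tangent bundle $SM$. Its generator is
\[
\XO=X+Y,
\]
where $X$ is the geodesic vector field and $Y$ is the vertical lift of $\Omega v$.

The relevant curvature is that of Assenza \cite{Ass24}, called \emph{tangential magnetic sectional curvature} in \cite{Bea26}. At $(p,v)\in SM$ it is the quadratic form
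\begin{equation}\label{eq:curv}
\langle\MO z,z\rangle=\langle R(z,v)v,z\rangle-\langle(\nabla_z\Omega)v,z\rangle+\tfrac14|\Omega z|^2+\tfrac34\langle\Omega v,z\rangle^2,\qquad z\perp v,
\end{equation}
with $R(y,z)=[\nabla_y,\nabla_z]-\nabla_{[y,z]}$. If $\Omega$ is closed and $\MO$ is negative definite, the flow is Anosov \cite[Proposition A.1]{AMT25}.

\subsection{Tensor tomography}

The magnetic ray transform $I^\Omega$ integrates functions on $SM$ over closed orbits. For an Anosov magnetic flow, its kernel in $C^\infty(SM)$ consists of the functions $\XO u$ with $u$ smooth \cite{LMM86}. Write $\deg u\le m$ if the expansion of $u$ in fiberwise spherical harmonics stops at degree $m$. As in \cite{Bea26}, we say that $I^\Omega$ is \emph{solenoidal injective on tensors of degree $\le m$} if, for every $u\in C^\infty(SM)$,
\[
\deg\XO u\le m\quad\Longrightarrow\quad\deg u\le\max(0,m-1).
\]

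For $\Omega=0$ and negative curvature, this holds for all $m$ by work of Guillemin--Kazhdan \cite{GK80} and Croke--Sharafutdinov \cite{CS98}. For Anosov magnetic flows with $\Omega$ closed, it was established:
\begin{itemize}
\item for $m\le1$, by Dairbekov--Paternain \cite{DP08};
\item for $m=2$ on surfaces, by Ainsworth \cite{Ain15};
\item for $m=2$ under an additional curvature condition, by Mu\~noz-Thon--Richardson \cite{MR25}.
\end{itemize}
Arbitrary degrees were reached by Beaufort, in the first main theorem of \cite{Bea26}.

\begin{thm}[{\cite[Theorem 1.1]{Bea26}}]\label{thm:B}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that $\MO$ is negative definite. If $u\in C^\infty(SM)$ and $\XO u$ has degree $0$, then $u$ is constant.
\item[(2)] Let $m\ge1$ and $C(m,n)=\frac{m(m-1)}{2m+n-2}+(n-2)\frac{m-1}{m}$. Suppose that, for some $\kappa>0$,
\[
\langle\MO z,z\rangle+C(m,n)\langle\Omega v,z\rangle^2\le-\kappa|z|^2\qquad\text{for all }(p,v)\in SM,\ z\perp v.
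\]
Then $I^\Omega$ is solenoidal injective on tensors of degree $\le m$.
\end{itemize}
\end{thm}

In \cite{Bea26}, the hypothesis of (1) is a standing assumption made before the statement. It cannot simply be dropped, as a flat torus with $\Omega=0$ shows.

Our first aim is a short proof of Theorem \ref{thm:B}. Since $C(m,n)\to\infty$ as $m\to\infty$, that theorem covers only finitely many degrees for a given $\Omega\ne0$. Whether $C(m,n)$ can be replaced by $0$ is left open in \cite[Remark 5.8]{Bea26}. One more algebraic lemma shows that it can.

\begin{thm}\label{thm:all}
If $\MO$ is negative definite, then $I^\Omega$ is solenoidal injective on tensors of degree $\le m$ for every $m\ge0$.
\end{thm}

The ergodicity of the magnetic frame flow, which is the other subject of \cite{Bea26}, is a separate question and is not treated here.

\subsection{Method}

The proof in \cite{Bea26} constructs a Cartan connection on the frame bundle, computes its torsion and curvature, proves a universal Pestov identity, and descends to $SM$. It then decomposes the horizontal gradient and optimizes a quadratic form, with separate arguments for $m+n\le3$.

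We stay on $SM$. Write $X=X_++X_-$, where $X_\pm$ changes the degree by $\pm1$. The main observation is that the Pestov identity, followed by Bessel's inequality, has no cross terms when it is expressed through the splitting
\[
\XO=(X_++\tfrac12Y)+(X_-+\tfrac12Y).
\]
In each degree, the resulting estimate (Proposition \ref{pps:key}) compares the norms of the two halves, and the lowering half has the larger coefficient. Where $\XO u$ vanishes the two halves are opposite, so the estimate has the right sign. Theorem \ref{thm:B} follows in a few lines, with no case distinction and no dynamical input.

Several ingredients are borrowed. Magnetic Pestov identities in all dimensions go back to \cite{DPSU07,DP08}. Proposition \ref{pps:pestov} is a direct derivation, in the spirit of those papers, of an equivalent form of \cite[Theorem 4.9]{Bea26}, and it uses the same modified horizontal gradient. For $\Omega=0$, Proposition \ref{pps:key} amounts to the inequality behind the Beurling transform of \cite{PSU15}. Testing a Pestov identity on the tail of a Fourier series is the method of \cite{GPSU16}, also followed in \cite{Bea26}. Polynomial weights in the degree were used for geodesic flows by Paternain--Salo \cite{PS23}. To our knowledge, the splitting above and the use of non-real weights are new in this problem.

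\subsection{Organization of the paper}

Section \ref{sec:SM} fixes notation and proves four structural equations. Section \ref{sec:pestov} derives the main inequality. Both theorems are proved in Section \ref{sec:tomo}; the proof of Theorem \ref{thm:B} is complete at the end of Section \ref{sec:tail}.

\section{The unit tangent bundle}\label{sec:SM}

\subsection{Horizontal and vertical gradients}

Functions are real-valued unless otherwise stated; this is no loss, since $\XO$ is a real operator. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of the Liouville measure. If $W$ is a section of the pullback of $TM$ to $SM$, we set $W^\perp=W-\langle W,v\rangle v$. Vector fields on $SM$ act on such sections by the pullback of the Levi-Civita connection.

For $u\in C^\infty(SM)$, let $\nv u\in v^\perp$ be the gradient of $u$ along the fiber. Define $Du\in T_pM$ by requiring $\langle Du,z\rangle$ to be the derivative of $u$ along the horizontal lift of $z$. Then
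\[
Xu=\langle Du,v\rangle,\qquad Yu=\langle\Omega v,\nv u\rangle,
\]
and we put $\nh u=(Du)^\perp$. The field $Y$ generates the rotations $e^{t\Omega}$ of the fibers. Hence $Y$, like $X$, preserves the Liouville measure.

For pointwise computations over $p\in M$, take a local orthonormal frame $(e_i)$ with $\nabla e_i=0$ at $p$, and extend $u$ to $TM\setminus0$ homogeneously of degree $0$. Let $D_i$ and $\partial_i$ be the horizontal and vertical lifts of $e_i$. Thus $X=\sum v_iD_i$ and $Y=\sum(\Omega v)_i\partial_i$. The classical bracket relations \cite{Dom62} read, over $p$,
\begin{equation}\label{eq:brackets}
D_iv_j=0,\qquad[\partial_i,\partial_j]=[\partial_i,D_j]=0,\qquad[D_i,D_j]u=-\langle R(e_i,e_j)v,\nv u\rangle.
\end{equation}

\subsection{Spherical harmonics}

Let $\Delta=\nv^*\nv$ be the Laplacian of the fibers. Every smooth $u$ has an orthogonal expansion
\[
u=\sum_{k\ge0}u_k,\qquad\Delta u_k=\lambda_ku_k,\qquad\lambda_k=k(k+n-2),
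\]
and the $u_k$ decay rapidly in every $C^r$ norm. The flows of $D_i$ and $Y$ map fibers isometrically to fibers, so these operators commute with $\Delta$ and preserve degrees. Multiplication by $v_i$ sends degree $k$ to degrees $k\pm1$. Consequently $X=X_++X_-$, where $X_\pm$ sends degree $k$ to degree $k\pm1$.

\subsection{Structural equations}

\begin{lem}
For $u\in C^\infty(SM)$ and $z\in T_pM$,
\begin{align}
\XO\nv u&=\nv\XO u-\nh u+\Omega\nv u,\label{eq:s1}\\
\langle\XO Du,z\rangle&=\langle D\XO u,z\rangle+\langle R(z,v)v-(\nabla_z\Omega)v,\nv u\rangle,\label{eq:s2}\\
2\nv^*\nh u&=[\Delta,X]u+(n-1)Xu,\label{eq:s3}\\
\nv^*(\Omega\nv u)^\perp&=-(n-2)Yu.\label{eq:s4}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:brackets},
\begin{align*}
\partial_j\XO u&=\XO\partial_ju+D_ju+\langle\Omega e_j,\nv u\rangle,\\
D_j\XO u&=\XO D_ju-\langle R(e_j,v)v-(\nabla_{e_j}\Omega)v,\nv u\rangle.
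\end{align*}
The second line is \eqref{eq:s2}. Since $Xu$ and $Yu$ are homogeneous of degrees $1$ and $0$, we have $\sum_j(\partial_j\XO u)e_j=\nv\XO u+(Xu)v$ on $SM$. So the first line is \eqref{eq:s1}.

On the fiber, $\nv v_i=e_i^\perp$ and $\Delta v_i=(n-1)v_i$. Let $W$ have components $W_i$ homogeneous of degree $0$. Then $W^\perp=\sum W_i\nv v_i$, and the Leibniz rule gives
\begin{equation}\label{eq:div}
\nv^*W^\perp=(n-1)\langle W,v\rangle-\sum_i\partial_iW_i.
\end{equation}
Taking $W=Du$ yields $\nv^*\nh u=(n-1)Xu-\sum\partial_iD_iu$. On the other hand,
\[
\Delta Xu=\sum_i\Delta(v_iD_iu)=X\Delta u+(n-1)Xu-2\sum_i\partial_iD_iu,
\]
and \eqref{eq:s3} follows. Finally, take $W=|v|\sum_j(\partial_ju)\,\Omega e_j$. As $\Omega$ is skew-symmetric and $\partial_i\partial_ju$ is symmetric, on $SM$ we have $\sum\partial_iW_i=\langle W,v\rangle=-Yu$. Then \eqref{eq:div} is \eqref{eq:s4}.
\end{proof}

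\section{The magnetic Pestov identity}\label{sec:pestov}

\subsection{The identity}

Set
\[
\nhm u=\nh u-\tfrac12(\Omega\nv u)^\perp,\qquad P=[\Delta,X]-Y.
\]
Equations \eqref{eq:s3} and \eqref{eq:s4} combine into
\begin{equation}\label{eq:divH}
2\nv^*\nhm=P+(n-1)\XO.
\end{equation}

\begin{pps}\label{pps:pestov}
For $u\in C^\infty(SM)$,
\[
\|\nhm u\|^2-(\MO\nv u,\nv u)=(\XO u,Pu).
\]
\end{pps}

\begin{proof}
Write $z=\nv u$ and $K=\int_{SM}\langle R(z,v)v-(\nabla_z\Omega)v,z\rangle$. The function $\XO\langle Du,z\rangle$ has integral zero. By \eqref{eq:s1} and \eqref{eq:s2}, this means
\[
\|\nh u\|^2-(Du,\Omega z)-K=(\nh\XO u,\nv u)+(\nh u,\nv\XO u).
\]
The operator $[\Delta,X]$ is symmetric and $X$ is skew-symmetric, so by \eqref{eq:s3} the right-hand side equals $(\XO u,[\Delta,X]u)$. Since $\langle v,\Omega z\rangle=-Yu$ and $X=\XO-Y$,
\[
(Du,\Omega z)=(\nh u,(\Omega z)^\perp)-(\XO u,Yu)+\|Yu\|^2.
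\]
Therefore
\[
\|\nh u\|^2-(\nh u,(\Omega z)^\perp)-\|Yu\|^2-K=(\XO u,Pu).
\]
Complete the square, using $|(\Omega z)^\perp|^2=|\Omega z|^2-(Yu)^2$. The left-hand side becomes $\|\nhm u\|^2-K-\frac14\|\Omega z\|^2-\frac34\|Yu\|^2$, and we conclude by \eqref{eq:curv}.
\end{proof}

\subsection{Frequency localization}

We split the component of degree $k$ of $\XO u$ as
\[
(\XO u)_k=a_k(u)+b_k(u),\qquad a_k(u)=X_-u_{k+1}+\tfrac12Yu_k,\qquad b_k(u)=X_+u_{k-1}+\tfrac12Yu_k,
\]
with the convention $u_{-1}=0$.

\begin{pps}\label{pps:key}
For $u\in C^\infty(SM)$,
\begin{equation}\label{eq:key}
-(\MO\nv u,\nv u)\le\sum_{k\ge1}(2k+n-2)\left[\Big(1-\frac1k\Big)\|b_k(u)\|^2-\Big(1+\frac1{k+n-2}\Big)\|a_k(u)\|^2\right].
\end{equation}
\end{pps}

\begin{proof}
For a given $k$, abbreviate $a=a_k(u)$, $b=b_k(u)$, $N=k+n-2$ and $\mu=k+N$. Then $\lambda_k=kN$, $\lambda_k-\lambda_{k-1}=\mu-1$ and $\lambda_{k+1}-\lambda_k=\mu+1$. Hence
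\[
(Pu)_k=(\mu-1)X_+u_{k-1}-(\mu+1)X_-u_{k+1}-Yu_k=(\mu-1)b-(\mu+1)a.
\]
By \eqref{eq:divH}, the function $\phi=\nv^*\nhm u$ has components $\phi_k=Nb-ka$.

The sections $\nv\phi_k$, $k\ge1$, are mutually orthogonal, with $\|\nv\phi_k\|^2=\lambda_k\|\phi_k\|^2$ and $(\nhm u,\nv\phi_k)=\|\phi_k\|^2$. Bessel's inequality gives
\[
\|\nhm u\|^2\ge\sum_{k\ge1}\frac{\|\phi_k\|^2}{\lambda_k}.
\]
We insert this in Proposition \ref{pps:pestov} and collect the terms of each degree. Degree $0$ contributes $-(n-1)\|a_0(u)\|^2\le0$, since $b_0(u)=0$. Degree $k\ge1$ contributes
\[
\big(a+b,(\mu-1)b-(\mu+1)a\big)-\frac{\|Nb-ka\|^2}{kN}
=\mu\Big(1-\frac1k\Big)\|b\|^2-\mu\Big(1+\frac1N\Big)\|a\|^2,
\]
because the two multiples of $(a,b)$ cancel.
\end{proof}

\section{Tensor tomography}\label{sec:tomo}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:tail}

We begin with (2). Suppose that $\deg\XO u\le m$, and apply \eqref{eq:key} to $w=\sum_{k\ge m}u_k$.
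\begin{itemize}
\item For $k<m$ we have $b_k(w)=0$, so the $k$-th term is nonpositive.
\item For $k>m$ we have $a_k(w)+b_k(w)=(\XO u)_k=0$. Thus $\|a_k(w)\|=\|b_k(w)\|$, and the $k$-th term is again nonpositive.
\item For $k=m$ we have $b_m(w)=\frac12Yw_m$.
\end{itemize}
It follows that
\[
-(\MO\nv w,\nv w)\le\frac{(m-1)(2m+n-2)}{4m}\|Yw_m\|^2\le C(m,n)\|Yw\|^2.
\]
The last step holds because $C(m,n)=\frac{(m-1)(m+n-2)^2}{m(2m+n-2)}$ and $2m+n-2\le2(m+n-2)$. As $Yw=\langle\Omega v,\nv w\rangle$, the curvature bound forces $\nv w=0$. Since $w$ has no component of degree $0$, it vanishes. This is (2).

For (1), note that $C(1,n)=0$ and that $SM$ is compact, so (2) applies with $m=1$. It shows that $u$ is a function on $M$. Then $\XO u=du(v)$ is both of degree $0$ and odd in $v$. Hence $du=0$, and $u$ is constant. \qed

\subsection{Removing the constant}

The only term with the wrong sign above came from cutting the Fourier series at $k=m$. We now replace the cutoff by a multiplier $u\mapsto\sum c_ku_k$. Its coefficients are complex in general: a non-real ratio $c_{m+1}/c_m$ prevents the two real functions $X_-u_{m+1}$ and $Yu_m$ from cancelling in $a_m$.

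Put $h=(n-2)/2$.

\begin{lem}\label{lem:mult}
Let $m\ge1$. There is a complex sequence $(c_k)$ of at most polynomial growth, vanishing exactly for $k<m$, with the following property. If $k\ge m$, $x=k+h$, and $A,B,Q\in L^2(SM)$ are real functions with $A+B+Q=0$, then
\[
(x-1)\|c_{k-1}B+\tfrac12c_kQ\|^2\le(x+1)\|c_{k+1}A+\tfrac12c_kQ\|^2.
\]
\end{lem}

\begin{proof}
Let $s=m+h\ge1$. For $k\ge m$, set $\alpha=x+1-s$ and $\beta=x+s-1$, both positive. Choose $\rho_k\in\mathbb C$ with
\[
(x+1)\operatorname{Re}\rho_k=x+s,\qquad(x+1)|\rho_k|^2=\frac{x(x+s)}{\alpha}.
\]
This is possible because $(x+s)\alpha=x(x+1)-s(s-1)\le x(x+1)$. Let $c_k=0$ for $k<m$, $c_m=1$, and $c_{k+1}=\rho_kc_k$ for $k\ge m$. The growth is at most polynomial, since $|\rho_k|=1+O(1/k)$.

The ratio $\sigma=c_{k-1}/c_k$ satisfies
\[
(x-1)\operatorname{Re}\sigma=x-s,\qquad(x-1)|\sigma|^2=\frac{x(x-s)}{\beta}.
\]
Indeed, $\sigma=1/\rho_{k-1}$ if $k>m$, and all four quantities vanish if $k=m$. So the right-hand side of the claimed inequality minus its left-hand side, divided by $|c_k|^2$, is
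\[
\frac{x(x+s)}{\alpha}\|A\|^2+(x+s)(A,Q)-\frac{x(x-s)}{\beta}\|B\|^2-(x-s)(B,Q)+\frac12\|Q\|^2.
\]
Substitute $Q=-A-B$. The coefficients of $\|A\|^2$, $\|B\|^2$ and $(A,B)$ become, respectively,
\[
\frac{(x+s)(s-1)}{\alpha}+\frac12=\Big(s-\frac12\Big)\frac\beta\alpha,\qquad
\frac{(x-s)(s-1)}{\beta}+\frac12=\Big(s-\frac12\Big)\frac\alpha\beta,\qquad1-2s.
\]
The expression is therefore $\frac{2s-1}{2\alpha\beta}\|\beta A-\alpha B\|^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The case $m=0$ is Theorem \ref{thm:B}(1). Let $m\ge1$, let $u$ be real with $\deg\XO u\le m$, and put $w=\sum_kc_ku_k$. This function is smooth, because $c_k$ grows polynomially. Adding \eqref{eq:key} for $\operatorname{Re}w$ and $\operatorname{Im}w$ shows that \eqref{eq:key} holds for $w$, with Hermitian norms and with $\MO$ extended as a Hermitian form. We claim that every term on its right-hand side is nonpositive.

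For $k<m$ this is clear, as $b_k(w)=0$. For $k\ge m$, take $A=X_-u_{k+1}$, $Q=Yu_k$ and $B=-A-Q$. Then
\[
a_k(w)=c_{k+1}A+\tfrac12c_kQ,\qquad b_k(w)=c_{k-1}B+\tfrac12c_kQ.
\]
The second equality holds for $k>m$ because $(\XO u)_k=0$ gives $B=X_+u_{k-1}$, and for $k=m$ because $c_{m-1}=0$. By Lemma \ref{lem:mult},
\[
(x-1)\|b_k(w)\|^2\le(x+1)\|a_k(w)\|^2.
\]
Moreover, with $k=x-h$ and $N=k+n-2=x+h$,
\[
\Big(1+\frac1N\Big)(x-1)-\Big(1-\frac1k\Big)(x+1)=\frac{2h(h+1)}{kN}\ge0.
\]
Together these give $(1-\frac1k)\|b_k(w)\|^2\le(1+\frac1N)\|a_k(w)\|^2$, which is the claim.

Thus $-(\MO\nv w,\nv w)\le0$. As $\MO$ is negative definite, $\nv w=0$. Hence $c_ku_k=0$ for all $k\ge1$, and so $u_k=0$ for all $k\ge m$.
\end{proof}

\end{document}
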